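\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ut}{{\underline\theta}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\step}[1]{\medskip\noindent{\bf \# #1.}}

\title{Global stability and front position for the cane toads equation\\ with a mortality trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider an invading population whose motility is an unbounded trait that mutates and carries a mortality cost. Our main result is a Liouville theorem: for every increasing trade-off that allows survival, the mutation-selection equilibrium is the only bounded entire solution whose total density is bounded and stays away from zero. It holds in any dimension and needs no smallness assumption. Thus no pattern or oscillation survives behind a front, whether or not the front accelerates. The proof rests on a new Lyapunov functional and an inequality for hazard rates. We then locate the front in the regime of linear spreading. For super-linear and strong linear trade-offs, we prove that it lies at $c^*t-\frac{3}{2\lambda^*}\log t+O(1)$, as had been conjectured. For weak linear trade-offs with a power correction, the conjecture fails. The delay is then $Kt^\beta$ to leading order, with $\beta\in(1/2,1)$, and we compute $K$, $\beta$ and the threshold between the two regimes.
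\end{abstract}
\noindent{\bf AMS Class. No:} 35K57, 35B53, 35B40, 35C07, 92D25

\section{Introduction}

\subsection{Model and biological background}

The toads at the edge of the Australian invasion disperse better than those of long-established populations~\cite{Phillips}. The cane toads equation~\cite{BCMV} describes this sorting by treating the spatial diffusivity as a heritable trait $\theta$. When $\theta$ is bounded there are travelling waves~\cite{BC}. When it is unbounded and free of cost, the population spreads like $t^{3/2}$~\cite{BMR,BHRacc,CHMTD}. To account for the cost of dispersal, Bouin, Chan, Henderson and Kim~\cite{BCHK} added a death rate $m(\theta)$. With $\ut>0$ and $\Theta=(\ut,\infty)$, their model is
\begin{equation}\label{eq:main}
\begin{cases}
n_t=\theta n_{xx}+n_{\theta\theta}+n\,(1-m(\theta)-\rho), & (t,x,\theta)\in\R^+\times\R\times\Theta,\\
n_\theta(t,x,\ut)=0,\qquad \rho(t,x)=\int_\Theta n(t,x,\theta)\,d\theta .
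\end{cases}
\end{equation}
Survival is decided by the principal eigenvalue $\gamma$ of
\begin{equation}\label{eq:Q}
Q''+(1-m)Q=\gamma Q,\qquad Q'(\ut)=0,\qquad Q>0,\qquad Q\in L^2(\Theta).
\end{equation}
The following assumption is in force throughout the paper.

\begin{hypothesis}\label{hyp}
The function $m\in C^2(\overline\Theta)$ is increasing, $m(\ut)=0$, $m(+\infty)=+\infty$, and $\gamma>0$.
\end{hypothesis}

We normalize $\int_\Theta Q=\gamma$, which makes $Q$ a steady state of~\eqref{eq:main}. In the Cauchy problem, the initial datum has positive mass and satisfies
\begin{equation}\label{eq:n0}
0\le n_0(x,\theta)\le C_0\1_{\{x\le C_0,\ \theta\le\ut+C_0\}}.
\end{equation}
By a solution we mean a bounded nonnegative function that satisfies the equation and lies locally, up to $\{\theta=\ut\}$, in the parabolic Sobolev spaces $W^{1,2}_r$ for all $r<\infty$. The solution of~\eqref{eq:main}, \eqref{eq:n0} is indeed bounded for the trade-offs admitted in~\cite[Proposition~7]{BCHK}. These include all $m$ for which $m(\theta)/\theta$ has a limit in $(0,+\infty]$.

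It is proved in~\cite{BCHK} that the population spreads at a finite speed $c^*$ when $m$ grows at least linearly, and accelerates when $m$ is sub-linear. Two questions are left open there.

The first is what the front leaves behind. One expects $Q$, but~\eqref{eq:main} has no comparison principle and the traits diffuse at different rates, so Turing patterns were not excluded. Only a positive lower bound was obtained, even for travelling waves. The second question is the position of the front, which in the linear regime was determined up to $o(t)$. A logarithmic delay of Bramson type~\cite{Bramson} was conjectured. We settle the first question for every $m$. We settle the second for all super-linear trade-offs and for a large class of linear ones, where the answer is not always the expected one.

\subsection{Heuristics and main results}

We measure trait profiles in the norm $\|f\|=\|f\|_{L^1(\Theta)}+\|f\|_{L^\infty(\Theta)}$.

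\subsubsection*{The state behind the front}

Our main theorem depends neither on the dimension nor on the form of the diffusivity.

\begin{theorem}\label{thm:liouville}
Let $N\ge1$, and let $d\in C(\overline\Theta)$ satisfy $0<d(\theta)\le C\theta^k$ for some $C,k>0$. Let $n$ be a solution of
\begin{equation}\label{eq:general}
n_t=d(\theta)\Delta_x n+n_{\theta\theta}+n(1-m-\rho)\quad\text{on }\R\times\R^N\times\Theta,\qquad n_\theta(\cdot,\cdot,\ut)=0,
\end{equation}
such that $0<\inf\rho\le\sup\rho<\infty$. Then $n\equiv Q$.
\end{theorem}

It follows that, wherever the population has arrived, it relaxes to $Q$ within a bounded time. The tail assumption below holds for the Cauchy problem, and for entire solutions with bounded $\rho$, by Lemma~\ref{lem:tails}.

\begin{theorem}\label{thm:relax}
Let $n$ solve~\eqref{eq:main}, with $n\le Me^{-\theta}$ for some $M$. For all $\delta,\eps>0$ there is $T>0$ such that, for all $t_0\ge1$ and $x_0\in\R$,
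\[
\|n(t_0,x_0,\cdot)\|\ge\delta\qquad\Longrightarrow\qquad \|n(t,x_0,\cdot)-Q\|\le\eps\quad\text{for all }t\ge t_0+T .
\]
\end{theorem}

In particular, among nonzero solutions with bounded $\rho$, the only stationary or time-periodic one is $Q$, and every travelling wave $\mu(x-ct,\theta)$ with $c>0$ satisfies $\|\mu(\xi,\cdot)-Q\|\to0$ as $\xi\to-\infty$. The lower bounds behind the front in~\cite[Theorems~4 and~6]{BCHK} also turn into convergence to $Q$, in the linear and in the accelerating regime.

Earlier results of this kind need one of two simplifications. If the diffusivity does not depend on the trait, the problem essentially reduces to a scalar equation~\cite{BJS,Girardin}. If the growth rate does not depend on the trait, the equilibrium is constant and one can test the equation against $1-1/n$. This is how Girardin and Griette~\cite{GG}, following~\cite{BNPR}, identified the wake of travelling waves for bounded traits and for finite systems. They list trait-dependent growth rates, and the time-dependent problem with unequal diffusivities, as open. Both difficulties are present in~\eqref{eq:main}.

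Let us explain the proof. Set $v=n/Q$ and $\Phi(v)=v-1-\log v$, and consider entropies of the form $\int\Psi Q\,\Phi(v)\,d\theta$. Spatial diffusion dissipates them for any weight $\Psi(\theta)$. Mutation and selection call for $\Psi=Q$, as in the general relative entropy principle~\cite{MMP}, whereas competition calls for $\Psi=1$. We take the intermediate weight
\[
\Psi=\gamma\,(H+\gamma)^{-1}1,\qquad\text{where } H=-\partial_\theta^2+m+\gamma-1 .
\]
With this choice, the terms of bad sign combine into one expression that depends only on the shape of $n(t,x,\cdot)$, and not on its mass. Using the monotonicity of $m$, we bound this expression by a quarter of the dissipation due to mutation.

Theorems~\ref{thm:liouville} and~\ref{thm:relax} are proved in Section~\ref{sec:wake}.

\subsubsection*{The logarithmic delay regime}

Call $\lambda\ge0$ \emph{admissible} if $m(\theta)-\lambda^2\theta\to+\infty$. For such $\lambda$, let $(\Lambda(\lambda),Q_\lambda)$ be the principal Neumann eigenpair of $\partial_\theta^2+1-m+\lambda^2\theta$, with $\int Q_\lambda^2=1$. Then $e^{\Lambda(\lambda)t-\lambda x}Q_\lambda$ solves the linearized equation, and the spreading speed is $c^*=\inf_{\lambda>0}\Lambda(\lambda)/\lambda$. The function $\Lambda$ is convex, $\Lambda(0)=\gamma$, and $\Lambda'(\lambda)=2\lambda\int\theta Q_\lambda^2$. The usual situation is that the infimum is attained at a critical point:
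\begin{equation}\label{eq:B}
\Lambda(\lambda^*)=2(\lambda^*)^2\int_\Theta\theta Q_{\lambda^*}^2\,d\theta\qquad\text{for some admissible }\lambda^*>0 .
\end{equation}
This holds whenever $m(\theta)/\theta\to\infty$, because $\Lambda(\lambda)\ge\gamma+\ut\lambda^2$. It also holds when $m$ is affine, because $\Lambda'$ then blows up at the end of the admissible range. So it covers $m=C(\theta^p-\ut^p)$ for all $p\ge1$.

\begin{theorem}\label{thm:log}
Assume~\eqref{eq:B}, let $n$ solve~\eqref{eq:main}, \eqref{eq:n0}, and set $X(t)=c^*t-\frac{3}{2\lambda^*}\log t$. Then
\[
\lim_{L\to\infty}\ \limsup_{t\to\infty}\ \Big(\sup_{0\le x\le X(t)-L}\|n(t,x,\cdot)-Q\|+\sup_{x\ge X(t)+L}\|n(t,x,\cdot)\|\Big)=0 .
\]
\end{theorem}

Thus the whole transition from $Q$ to $0$ takes place at a bounded distance from $X(t)$. For bounded traits without trade-off, the delay was established for small level sets in~\cite{BHRlog}, by comparison with a local equation. We use explicit barriers instead. They combine the Dirichlet heat kernel and the correctors of~\cite{HNRR,HNRRper} with a weight that absorbs the errors made at large traits. As in~\cite{BHRnonlocal}, an a priori bound replaces the saturation in the proof of the upper bound. The details are in Section~\ref{sec:log}.

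\subsubsection*{The polynomial delay regime}

Suppose now that the trade-off is asymptotically linear, with
\begin{equation}\label{eq:linear}
m(\theta)-\kappa^2\theta\sim A\theta^p\quad\text{as }\theta\to\infty,\qquad \kappa,A>0,\quad p\in(0,1).
\end{equation}
The admissible range is $[0,\kappa]$. Put $\bar\theta=\int\theta Q_\kappa^2$. If $\Lambda(\kappa)\le2\kappa^2\bar\theta$, then~\eqref{eq:B} holds by the intermediate value theorem. Otherwise, by convexity,
\[
c^*=\Lambda(\kappa)/\kappa>c_0:=2\kappa\bar\theta .
\]

Here is a heuristic description of this second case. Typical lineages in the leading edge move at speed $c_0$, which is too slow to follow the front. The front is therefore fed by lineages that took a lead of $(c^*-c_0)t$ at the very beginning, during one excursion to high traits. This excursion must have area $\int\theta\,ds\approx a_*t$, where $a_*=(c^*-c_0)/(2\kappa)$. The least action of an excursion of area $a$ is
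\begin{equation}\label{eq:I}
\cI(a)=\min_{h>0}\Big(Ah^{p-1}a+2\sqrt A\,B_p\,h^{1+p/2}\Big),\qquad B_p=\int_0^1\sqrt{s^p-s}\,ds,
\end{equation}
where $h$ is its height. By scaling, $\cI(a)=\cI(1)a^\beta$ with $\beta=\frac{2+p}{4-p}\in(\frac12,1)$.

\begin{theorem}\label{thm:poly}
Assume~\eqref{eq:linear} and $\Lambda(\kappa)>2\kappa^2\bar\theta$. Let $n$ solve~\eqref{eq:main}, \eqref{eq:n0}, and set $K=\cI(a_*)/\kappa$. Then, for every $\eps>0$,
\[
\lim_{t\to\infty}\Big(\sup_{0\le x\le c^*t-(K+\eps)t^\beta}\|n(t,x,\cdot)-Q\|+\sup_{x\ge c^*t-(K-\eps)t^\beta}\|n(t,x,\cdot)\|\Big)=0 .
\]
\end{theorem}

To see both regimes, take $m=\kappa^2(\theta-\ut)+\widetilde m(\theta)$, where $\widetilde m\sim A\theta^p$ satisfies Hypothesis~\ref{hyp} with eigenvalue $\widetilde\gamma$. Then $\bar\theta$ does not depend on $\kappa$, and $\Lambda(\kappa)=\widetilde\gamma+\kappa^2\ut$. The threshold is therefore
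\[
\kappa_c^2=\frac{\widetilde\gamma}{2\bar\theta-\ut}.
\]
The delay is polynomial for $0<\kappa<\kappa_c$. It is logarithmic for $\kappa\ge\kappa_c$, as long as $\gamma>0$. The latter range is a nontrivial interval, since the Rayleigh quotient gives $\gamma\ge\widetilde\gamma-\kappa^2(\bar\theta-\ut)$.

The mechanism resembles the single big jump of branching random walks outside the boundary case~\cite{BHM}. The role of one large excursion in the deviations of additive functionals is known from~\cite{NT,BBLZ}. Polynomial delays with a different cause, namely long-range competition, were found in~\cite{BHRnonlocal}. Theorem~\ref{thm:poly} is proved in Section~\ref{sec:poly}.

We do not prove convergence to a single travelling wave in the frame of the front. We also do not locate the front for linear trade-offs that satisfy neither~\eqref{eq:B} nor~\eqref{eq:linear}.

\subsubsection*{Tail bounds and a hair-trigger estimate}

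Two auxiliary lemmas are used throughout. Their proofs, in Section~\ref{sec:apriori}, do not rely on the rest of the paper.

\begin{lemma}\label{lem:tails}
(i) If $n$ solves~\eqref{eq:main}, \eqref{eq:n0}, then $n\le Ce^{-\theta}$. For each admissible $\lambda>0$, we also have $n\le CQ_\lambda$ and $n\le Ce^{\Lambda(\lambda)t-\lambda x}Q_\lambda$.

(ii) If $n$ solves~\eqref{eq:general} and $\rho$ is bounded, then $n\le CQe^\theta$. If moreover $\inf\rho>0$, then $|\log(n/Q)|\le C\theta$.
\end{lemma}

\begin{lemma}\label{lem:hair}
Let $n$ solve~\eqref{eq:main}, with $n\le Me^{-\theta}$. There are $\underline\rho,C>0$ with the following property. If $n(t_0,x_0,\theta_0)\ge\delta$ for some $t_0\ge1$, $\theta_0\le\ut+1$ and $\delta\in(0,1)$, then
\[
\rho(t,x)\ge\underline\rho\qquad\text{whenever }\ t\ge t_0+C\big(1+|\log\delta|+|x-x_0|\big).
\]
\end{lemma}

Positive constants $C$ and $c$ may change from line to line. Since $\ut>0$, a constant is bounded by $C\theta$. We often use the following consequence of the maximum principle. If $\phi>0$ is square integrable and $\phi''=W\phi$ with $W\to+\infty$, then
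\begin{equation}\label{eq:decay}
-\phi'/\phi\to+\infty\qquad\text{as }\theta\to\infty .
\end{equation}
In particular, $\phi$ decays faster than any exponential.

\section{Proof of Theorems~\ref{thm:liouville} and~\ref{thm:relax}: the state behind the front}\label{sec:wake}

In this section we write
\[
q=Q/\gamma,\qquad W=m+\gamma-1,\qquad G(\theta)=\int_\theta^\infty q,\qquad \Phi(v)=v-1-\log v\ge0 .
\]
Thus $q$ is a probability density, $q''=Wq$, and $W$ is increasing. By~\eqref{eq:decay}, $G\le Cq$ and all exponential moments of $q$ are finite.

\subsection{The weight}

\begin{lemma}\label{lem:weight}
There is a bounded, positive, nonincreasing function $\Psi\in C^2(\overline\Theta)$, with $\Psi'(\ut)=0$, such that $g=\Psi q$ and $j=q\Psi'-q'\Psi$ satisfy
\begin{equation}\label{eq:weight}
\int_\Theta g=1,\qquad j'=\gamma(g-q),\qquad 0\le j\le\gamma G,\qquad jG\le gq .
\end{equation}
\end{lemma}

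\begin{proof}
We begin with $q$. The ratio $-q'/G=G^{-1}\int_\theta^\infty Wq$ is the mean of the increasing function $W$ over $(\theta,\infty)$. So it is nondecreasing, and it vanishes at $\ut$. Hence $q'\le0$ and
\begin{equation}\label{eq:qG}
q(\theta)^2=2\int_\theta^\infty(-q')\,q\ \ge\ \frac{-2q'(\theta)}{G(\theta)}\int_\theta^\infty Gq=-q'(\theta)G(\theta).
\end{equation}

The operator $H+\gamma=-\partial_\theta^2+W+\gamma$ has the positive strict super-solution $q$, so it obeys the maximum principle on bounded intervals. Let $\Psi_b\ge0$ solve $(H+\gamma)\Psi_b=\gamma$ on $(\ut,b)$, with $\Psi_b'(\ut)=\Psi_b(b)=0$. Then
\[
(H+\gamma)\Psi_b'=-m'\Psi_b\le0,\qquad \Psi_b'(\ut)=0,\qquad \Psi_b'(b)\le0,
\]
so $\Psi_b'\le0$. If $C$ is so large that $W+C\gamma q\ge0$, then $1+Cq$ is a super-solution, and $\Psi_b\le1+Cq$. Therefore $\Psi_b$ increases, as $b\to\infty$, to a bounded, positive, nonincreasing solution $\Psi$ of $(H+\gamma)\Psi=\gamma$ with $\Psi'(\ut)=0$.

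Now $j(\ut)=0$ and $j'=q\Psi''-q''\Psi=\gamma(\Psi-1)q$. Thus $j$ has a limit at infinity. This limit is zero, because $q'\to0$ and $\Psi'$ is integrable. It follows that $\int g=1$ and that $j/G$ is the mean of $\gamma(1-\Psi)$ over $(\theta,\infty)$. This mean is nondecreasing, vanishes at $\ut$, and is at most $\gamma$. Finally, $j\le-q'\Psi$, so~\eqref{eq:qG} gives $jG\le\Psi q^2=gq$.
\end{proof}

\subsection{An inequality for hazard rates}

The next proposition is the core of the argument.

\begin{proposition}\label{prop:key}
Let $v=e^w$, where $w\in C^1(\overline\Theta)$ and $|w|\le C\theta$, and assume that $\int qv=1$. Then
\[
\gamma\int_\Theta(g-q)\,\Phi(v)\,d\theta\le\frac14\int_\Theta g\,|w'|^2\,d\theta .
\]
\end{proposition}

\begin{proof}
Define
\[
\bar v(\theta)=\frac1{G(\theta)}\int_\theta^\infty qv,\qquad r=\frac v{\bar v}.
\]
The function $r$ is the ratio of the hazard rates of the probability densities $qv$ and $q$. We have $\bar v(\ut)=1$ and $(\log\bar v)'=(1-r)q/G$. Since $v\Phi'(v)=v-1$, this gives
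\begin{equation}\label{eq:hazard}
\big(G\,\Phi(\bar v)\big)'=q\big[(\bar v-1)(1-r)-\Phi(\bar v)\big]=q\big[\Phi(r)-\Phi(v)\big].
\end{equation}
The function $G\Phi(\bar v)$ vanishes at $\ut$. It also vanishes at infinity, being at most $\int_\theta^\infty q\Phi(v)$ by Jensen's inequality. Hence
\[
\int q\,\Phi(r)=\int q\,\Phi(v)<\infty.
\]
This is the classical expression of relative entropy through hazard rates; see~\cite{EJ} for its infinitesimal form.

Multiply~\eqref{eq:hazard} by $\gamma(\Psi-1)$ and integrate by parts. Since $\Psi'\le0$,
\begin{equation}\label{eq:vtor}
\int j'\,\Phi(v)=\int j'\,\Phi(r)+\gamma\int\Psi'\,G\,\Phi(\bar v)\le\int j'\,\Phi(r).
\end{equation}
Next, $(\log r)'=w'+(r-1)q/G$. Using $j\ge0$ and completing the square, we find for $b>\ut$
\[
\int_\ut^b j'\Phi(r)=j(b)\Phi(r(b))-\int_\ut^b j\Big[(r-1)w'+\frac qG(r-1)^2\Big]
\le j(b)\Phi(r(b))+\frac14\int_\ut^b\frac{jG}{q}\,|w'|^2 .
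\]
The boundary term is at most $Cq(b)\Phi(r(b))$, which is an integrable function of $b$. So it tends to zero along a sequence $b\to\infty$. We conclude with~\eqref{eq:vtor} and the bound $jG/q\le g$.
\end{proof}

\subsection{The Liouville theorem}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:liouville}}]
Let $v=n/Q$ and $w=\log v$. By Lemma~\ref{lem:tails}, $|w|\le C\theta$. We introduce the following functions of $(t,x)$:
\[
v_q=\int qv\,d\theta,\qquad v_g=\int gv\,d\theta,\qquad E=\int g\,\Phi(v)\,d\theta,\qquad F=\int d(\theta)\,g\,\Phi(v)\,d\theta .
\]
They are all bounded, and $v_q$ and $v_g$ are bounded away from zero. Note that $\rho=\gamma v_q$.

\step{Step 1: The entropy inequality} We claim that, in the sense of distributions,
\begin{equation}\label{eq:entropy}
E_t-\Delta_xF\le-\cD,\qquad\text{where}\quad \cD=\frac34\int g\,w_\theta^2\,d\theta+\gamma\,\frac{v_g}{v_q}\,(v_q-1)^2 .
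\end{equation}
Indeed, $v_t=d\,\Delta_xv+q^{-2}(q^2v_\theta)_\theta+\gamma(1-v_q)v$, and therefore
\[
\Phi(v)_t=d\,\Delta_x\Phi(v)+q^{-2}\big(q^2\Phi(v)_\theta\big)_\theta-d\,|\nabla_xw|^2-w_\theta^2-\gamma(v_q-1)(v-1).
\]
We multiply by $g(\theta)\zeta(\theta-b)$, where $\zeta$ is smooth, nonincreasing, equal to $1$ on $\R^-$ and to $0$ on $[1,\infty)$. By the Neumann conditions, the second term on the right contributes
\[
\int\Phi(v)\,\big(\zeta j'+2\zeta'q\Psi'+\zeta''g\big)\,d\theta .
\]
As $b\to\infty$, this converges uniformly to $\int j'\Phi(v)$, because $q\Phi(v)\le Ce^{-\theta}$ and $\Psi'\in L^1$. We drop the term $-d|\nabla_xw|^2$ and apply monotone convergence to the term $-w_\theta^2$. This yields
\begin{equation}\label{eq:entropy0}
E_t-\Delta_xF\le-\int g\,w_\theta^2+\gamma\int(g-q)\Phi(v)-\gamma(v_q-1)(v_g-1).
\end{equation}
Since $g$ and $q$ both have mass one,
\[
\int(g-q)\Phi(v)=\int(g-q)\,\Phi\Big(\frac v{v_q}\Big)+(v_g-v_q)\Big(1-\frac1{v_q}\Big).
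\]
Moreover,
\[
(v_g-v_q)\Big(1-\frac1{v_q}\Big)-(v_q-1)(v_g-1)=-\frac{v_g}{v_q}(v_q-1)^2 .
\]
Inserting these identities in~\eqref{eq:entropy0} and applying Proposition~\ref{prop:key} to $v/v_q$, we obtain~\eqref{eq:entropy}.

\step{Step 2: Coercivity} We claim that for every $s>1$,
\begin{equation}\label{eq:coercive}
E+F\le C_s\,\cD^{1/s}.
\end{equation}
Fix $(t,x)$ with $\cD<\infty$, and let $I=\int gw_\theta^2$ and $w_0=w(t,x,\ut)$. Then $I+(v_q-1)^2\le C\cD$. By~\eqref{eq:weight} we have $j^2\le\gamma gq$, so
\[
\gamma|v_g-v_q|=\Big|\int j\,v\,w_\theta\Big|\le\Big(\gamma I\int qv^2\Big)^{1/2}\le C\sqrt I .
\]
Next, $\int_\theta^\infty g\le\Psi G\le Cg$. An integration by parts and the Cauchy-Schwarz inequality then give the Hardy inequality $\int g(w-w_0)^2\le CI$. Consequently
\[
|v_g-e^{w_0}|\le\int g\,|w-w_0|\,(v+e^{w_0})\le C\sqrt I .
\]
These bounds show that $|e^{w_0}-1|\le C\sqrt\cD$. As $w_0$ is bounded, $|w_0|\le C\sqrt\cD$, and hence $\int gw^2\le C\cD$. Finally, $\Phi(v)\le w^2e^{|w|}$. With $s'=s/(s-1)$, H\"older's inequality gives
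\[
E+F\le C\int g\,w^2e^{C\theta}\le C\Big(\int gw^2\Big)^{1/s}\Big(\int g\,w^2e^{Cs'\theta}\Big)^{1/s'}\le C_s\,\cD^{1/s}.
\]

\step{Step 3: Conclusion} We use the rescaled test function method~\cite{MP}. Choose $s$ so that $s'>(N+2)/2$. Let $\varphi_1\in C_c^\infty(\R^{1+N};[0,1])$ be equal to $1$ near the origin, and set $\varphi=\varphi_1(t/R^2,x/R)^{2s'}$. Then $|\varphi_t|+|\Delta_x\varphi|\le CR^{-2}\varphi^{1/s}$.

We test~\eqref{eq:entropy} against $\varphi$. Since $E$ and $F$ are bounded, $\iint\varphi\cD$ is finite. By~\eqref{eq:coercive} and H\"older's inequality,
\[
\iint\varphi\cD\le\iint\big(|\varphi_t|E+|\Delta_x\varphi|F\big)\le CR^{-2+(N+2)/s'}\Big(\iint\varphi\cD\Big)^{1/s}.
\]
Letting $R\to\infty$ shows that $\cD=0$ almost everywhere. Then $E=0$ by~\eqref{eq:coercive}, which means that $v\equiv1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:relax}}]
Suppose the statement fails for some $\delta$ and $\eps$. Then there are points $x_k$ and times $s_k\ge1$, $t_k\ge s_k+k$, such that
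\[
\|n(s_k,x_k,\cdot)\|\ge\delta\qquad\text{and}\qquad\|n(t_k,x_k,\cdot)-Q\|>\eps .
\]
Because $n\le Me^{-\theta}$, the first inequality gives $n(s_k,x_k,\theta_k)\ge c$ for a bounded sequence $\theta_k$. By the Harnack inequality~\eqref{eq:harnack} below, $n(s_k+1,x_k,\ut)\ge c$. Lemma~\ref{lem:hair} then shows that, for each fixed $(t,x)$, we have $\rho(t_k+t,x_k+x)\ge\underline\rho$ when $k$ is large.

By parabolic estimates, a subsequence of $n(t_k+\cdot,x_k+\cdot,\cdot)$ converges locally uniformly. By the tail bound, it also converges in the norm $\|\cdot\|$ at each $(t,x)$. The limit is an entire solution whose total density is bounded and at least $\underline\rho$. It equals $Q$ by Theorem~\ref{thm:liouville}, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:log}: the logarithmic delay}\label{sec:log}

In this section we write $\lambda=\lambda^*$, $\phi=Q_{\lambda^*}$, and
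\[
W=\phi''/\phi,\qquad R=-\phi'/\phi,\qquad b(\theta)=c^*-2\lambda\theta,\qquad \cL u=\phi^{-2}(\phi^2u_\theta)_\theta .
\]
We have $W\to+\infty$, and~\eqref{eq:B} says that $\int b\phi^2=0$. Let $\tau$ be $t$ plus a constant, and let $y$ be $x-X(\tau)$ plus a constant. If $n=e^{-\lambda y}\phi(\theta)u(\tau,y,\theta)$, then~\eqref{eq:main} becomes $\cP u+\rho u=0$, where
\[
\cP u=u_\tau-\theta u_{yy}-\Big(b-\frac3{2\lambda\tau}\Big)u_y-\cL u-\frac3{2\tau}u .
\]

\subsection{The barriers}

Define $\chi_1$ and $\chi_2$ by
\[
\cL\chi_1=-b,\qquad \cL\chi_2=D-\theta-b\chi_1,\qquad \chi_i(\ut)=\chi_i'(\ut)=0,
\]
where $D=\int(\theta+b\chi_1)\phi^2=\int(\theta+|\chi_1'|^2)\phi^2>0$. Each right hand side $f$ has mean zero against $\phi^2$, so $\chi_i'=-\phi^{-2}\int_\theta^\infty f\phi^2$. By~\eqref{eq:decay}, $|\chi_1|\le C\theta^2$ and $|\chi_2|\le C\theta^4$.

For $y,\tau\ge1$ and $z=y/\sqrt\tau$, set
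\[
S_0=y\,e^{-z^2/4D},\qquad \Sigma=\frac{y^{1/2}}{(1+z^2)^2},\qquad \omega(\tau,y)=\frac{y^{-3/2}}{1+z^2},\qquad Z=\frac{\omega(\tau,y+\theta)}{\sqrt{\phi(\theta)}} .
\]
Since $\omega(\tau,y+\theta)\ge c\,\theta^{-7/2}\omega(\tau,y)$ and $\phi$ decays exponentially, we have
\begin{equation}\label{eq:Z}
c_k\,\theta^k\omega\le Z\le\omega\,\phi^{-1/2}\qquad\text{for every }k\ge0 .
\end{equation}

\begin{lemma}\label{lem:barriers}
There are $\eps,L_0>0$ with the following property. For each $L\ge L_0$ there are $T\ge L^2$ and functions $u_\pm$ on $\{\tau\ge T,\ y\ge L,\ \theta\ge\ut\}$ such that
\begin{equation}\label{eq:barrier1}
\pm\cP u_\pm\ge\tfrac\eps2Z,\qquad \pm\partial_\theta u_\pm(\cdot,\cdot,\ut)\le0,
\end{equation}
and, with $Y=\Sigma+\eps Z$ and $\delta=1/(16\sqrt L)$,
\begin{equation}\label{eq:barrier2}
\tfrac12Y\le u_+\le S_0+\tfrac32Y,\qquad \delta S_0-\tfrac32Y\le u_-\le2\delta S_0-\tfrac12Y .
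\end{equation}
\end{lemma}

\begin{proof}
All the constants in this proof, except $\delta$ and $T$, are independent of $L$.

\step{Step 1: The averaged equation} Let $\cN S=S_\tau-DS_{yy}-\frac3{2\tau}S$, so that $\cN S_0=0$. Writing $\Sigma=\tau^{1/4}f(z)$ with $f=z^{1/2}(1+z^2)^{-2}$, we get
\[
\cN\Sigma=\tau^{-3/4}\Big(-Df''-\frac z2f'-\frac54f\Big).
\]
The bracket is equivalent to $\frac D4z^{-3/2}$ as $z\to0$, and to $\frac12z^{-7/2}$ as $z\to\infty$. On the other hand,
\[
\omega=\tau^{-3/4}z^{-3/2}(1+z^2)^{-1}\qquad\text{and}\qquad \cN(-\tau^{-1/4}S_0)=\tfrac14\tau^{-3/4}ze^{-z^2/4D}.
\]
Hence there are $K_0,a>0$ such that the functions
\[
S_\pm=\delta S_0\pm\big(\Sigma-K_0\tau^{-1/4}S_0\big)
\]
satisfy $\pm\cN S_\pm\ge a\omega$.

\step{Step 2: The correctors} For a function $S(\tau,y)$, let $\widehat S=S+\chi_1S_y+\chi_2S_{yy}$. By the choice of the $\chi_i$,
\[
(\theta\partial_y^2+b\partial_y+\cL)\widehat S=DS_{yy}+(\theta\chi_1+b\chi_2)S_{yyy}+\theta\chi_2S_{yyyy}.
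\]
Therefore
\[
|\cP\widehat S-\cN S|\le C\theta^5\Big(|S_{yyy}|+|S_{yyyy}|+|S_{\tau y}|+|S_{\tau yy}|+\frac{|S_y|+|S_{yy}|}\tau\Big).
\]
For $S=S_0$ or $S=\tau^{-1/4}S_0$, the bracket is at most $C\tau^{-1}e^{-z^2/8D}\le C\tau^{-1/4}\omega$. For $S=\Sigma$, it is at most $C\omega/y$, because $|\partial_y^k\partial_\tau^l\Sigma|\le Cy^{-k}\tau^{-l}\Sigma$ and $\Sigma\le\min(y^2,\tau)\,\omega$. With~\eqref{eq:Z}, this gives
\begin{equation}\label{eq:PS}
\pm\cP\widehat S_\pm\ge a\omega-C\big(y^{-1}+\tau^{-1/4}\big)Z .
\end{equation}

\step{Step 3: Large traits} Since $R'=R^2-W$, the function $U=\phi^{-1/2}$ satisfies $\cL U=-(W/2+R^2/4)U$. Write $\widetilde\omega=\omega(\tau,y+\theta)$. Then $|\widetilde\omega_\tau|\le\widetilde\omega/\tau$, $|\partial_y^k\widetilde\omega|\le C(y+\theta)^{-k}\widetilde\omega$, and
\[
\cL Z=-\Big(\frac W2+\frac{R^2}4\Big)Z+U\big(\widetilde\omega_{yy}-R\,\widetilde\omega_y\big)\le\Big(C-\frac W2\Big)Z .
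\]
The other terms of $\cP Z$ are bounded by $CZ$, as $\theta+|b|\le C(y+\theta)$. So $\cP Z\ge(W/2-C)Z$. Since $W\to+\infty$, and $Z\le C\omega$ for bounded $\theta$, we get $\cP Z\ge Z-C_1\omega$ for some $C_1$. Also, $Z_\theta\le0$ at $\theta=\ut$.

We set $\eps=a/C_1$ and $u_\pm=\widehat S_\pm\pm\eps Z$. By~\eqref{eq:PS}, the inequalities~\eqref{eq:barrier1} hold if $L$ is large and $T\ge L^2$.

\step{Step 4: The size of the barriers} We have $|\widehat S_\pm-S_\pm|\le C\theta^4y^{-1/2}\Sigma$. This is at most $\Sigma/2$ unless $y\le C\theta^8$. In the latter case, since $\Sigma\le y^2\omega$, it is at most $C\theta^{20}y^{-1/2}\omega$, which is less than $\eps Z/2$ for large $L$ by~\eqref{eq:Z}. Thus $|\widehat S_\pm-S_\pm|\le Y/2$. Taking $T$ so large that $K_0T^{-1/4}\le\delta$ gives~\eqref{eq:barrier2}.
\end{proof}

\subsection{The upper and lower bounds}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:log}}]
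\step{Step 1: The upper bound} Apply Lemma~\ref{lem:barriers} with $L=L_0$, and take
\[
\tau=t+T,\qquad y=x-X(\tau)+X(T)+L-C_0 .
\]
The function $e^{-\lambda y}\phi\,u_+$ is a positive super-solution of the linearized equation in $\{y>L\}$, and $n$ vanishes in this region at $t=0$. On $\{y=L\}$ we have $n\le C\phi$ by Lemma~\ref{lem:tails}, whereas $u_+\ge\sqrt L/8$. By comparison,
\[
n\le Ce^{-\lambda y}\phi\,u_+\le Cye^{-\lambda y}\phi^{1/2}\qquad\text{for }y\ge L .
\]
The difference between $y$ and $x-X(t)$ is bounded for $t\ge1$. Since $\|n\|$ is bounded, we deduce that
\begin{equation}\label{eq:upperlog}
\|n(t,x,\cdot)\|\le Ce^{-\lambda(x-X(t))/2}\qquad\text{for all }t\ge1,\ x\in\R .
\end{equation}

\step{Step 2: The lower bound} Now take $\tau=t$ and $y=x-X(t)$, and apply Lemma~\ref{lem:barriers} again with a larger $L$. We have $u_-\le S_0\le Cy^{5/2}\omega$. So~\eqref{eq:upperlog} and~\eqref{eq:Z} give
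\[
\rho\,u_-\le Cy^{5/2}e^{-\lambda y/2}Z\le\tfrac\eps2Z\qquad\text{for }y\ge L,
\]
provided $L$ is large enough. Hence $\cP u_-+\rho u_-\le0$.

By~\eqref{eq:barrier2}, $u_-\le0$ on $\{y=L\}$, where $2\delta S_0\le\sqrt L/8\le\Sigma/2$. Also by~\eqref{eq:barrier2}, the set $\{u_->0\}$ is bounded in $(y,\theta)$, locally uniformly in time. As $u$ is positive, there is $c>0$ such that $u\ge cu_-$ at time $T$. By comparison, this persists for all later times.

Fix $y_1\ge L$ large. Then~\eqref{eq:barrier2} gives $u_-(t,y_1,\ut)\ge1$ for large $t$. So there is $T_1$ such that $X$ is increasing on $[T_1,\infty)$ and
\[
n(t,X(t)+y_1,\ut)\ge c\qquad\text{for all }t\ge T_1 .
\]

\step{Step 3: Relaxation} Let $X(T_1)+y_1\le x\le X(t)-L'$, and write $x=X(t_0)+y_1$ with $t_0\ge T_1$. Since $X'\le c^*$, we have $t-t_0\ge L'/c^*$. By Theorem~\ref{thm:relax}, $\|n(t,x,\cdot)-Q\|$ is uniformly small when $L'$ is large. On the remaining compact interval $[0,X(T_1)+y_1]$, the function $\rho(1,\cdot)$ has a positive minimum, and Theorem~\ref{thm:relax} applies with $t_0=1$. Together with~\eqref{eq:upperlog}, this proves the theorem.
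\end{proof}

\section{Proof of Theorem~\ref{thm:poly}: the polynomial delay}\label{sec:poly}

Let $V(\theta)=1-m(\theta)+\kappa^2\theta$, so that $V\sim-A\theta^p$. We denote by $(\theta_s)$ the diffusion with generator $\partial_\theta^2$ reflected at $\ut$, and by $\mathsf B$ an independent standard Brownian motion. With $S_s=\int_0^s\theta_{s'}\,ds'$, the process $(x+\mathsf B_{2S_s},\theta_s)$ has generator $\theta\partial_x^2+\partial_\theta^2$. We fix $\eps\in(0,K)$ and set
\[
x_t=c^*t-(K-\eps)t^\beta .
\]
Recall that $a_*=c^*/(2\kappa)-\bar\theta$ and $\cI(a_*t)=\kappa Kt^\beta$.

\subsection{The upper bound}

\begin{proposition}\label{prop:upperpoly}
We have $\sup_{x\ge x_t}\|n(t,x,\cdot)\|\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Fix $\theta_*\ge\ut+C_0$ and let $J_*=[\ut,\theta_*]$. By the tail bound and parabolic regularity, it suffices to show that $\int_{J_*}n(t,x,\theta)\,d\theta\to0$ uniformly in $x\ge x_t$. We drop $\rho$ from the Feynman-Kac formula and apply Chernoff's bound to $\mathsf B$, conditionally on $(\theta_s)$. For $x\ge x_t$, this gives
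\begin{equation}\label{eq:FK}
n(t,x,\theta)\le C_0\,\E_\theta\Big[\1_{J_*}(\theta_t)\,e^{\int_0^t(1-m(\theta_s))ds}\,\inf_{\mu>0}e^{-\mu(x_t-C_0)+\mu^2S_t}\Big].
\end{equation}
We will choose $\mu$ according to the height reached by the path.

\step{Step 1: Truncated eigenvalue problems} Fix a small $\delta>0$. For large integers $h$, let
\[
\nu_h=(1-\delta)Ah^{p-1},\qquad \mu_h=\sqrt{\kappa^2+\nu_h},\qquad V_h=V+\nu_h\theta\1_{\{\theta<h\}} .
\]
Let $(\Lambda_h,\phi_h)$ be the principal Neumann eigenpair of $\partial_\theta^2+V_h$, with $\int\phi_h^2=1$.

We have $V_h\le C-\frac\delta2A\theta^p$ uniformly in $h$, and $V_h\to V$ locally uniformly. Hence $\Lambda_h$ is bounded, the $\phi_h$ decay exponentially at a uniform rate, and $\phi_h\to Q_\kappa$ locally uniformly. In particular, $\1_{J_*}\le C\phi_h$. Using $\phi_h$ in the Rayleigh quotient for $\Lambda(\kappa)$ gives $\Lambda_h\le\kappa c^*+\nu_h(\bar\theta+o(1))$ as $h\to\infty$. Also, $\mu_h=\kappa+\nu_h(1+o(1))/(2\kappa)$. Thus there is $h_1$ such that, for $h\ge h_1$ and all large $t$,
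\begin{equation}\label{eq:exponent}
\Lambda_ht-\mu_h(x_t-C_0)\le\kappa(K-\eps)t^\beta-(1-\delta)\nu_ha_*t+C .
\end{equation}

Next we prove an Agmon estimate~\cite{Agmon}. Let $k_h(\theta)^2=(1-\delta)A(\theta^p-h^{p-1}\theta)_+$. There is $\theta_1>\ut$, independent of $h$, such that
\[
\Lambda_h-V_h\ge\Big(k_h+\frac1{2\theta}\Big)^2+1\qquad\text{on }[\theta_1,\infty).
\]
Let $\psi$ vanish on $[\ut,\theta_1]$ and satisfy $\psi'=k_h+1/(2\theta)$ beyond $\theta_1$. Multiplying the equation for $\phi_h$ by $e^{2\psi}\phi_h$ yields
\[
\int\big|(e^\psi\phi_h)'\big|^2+\int\big(\Lambda_h-V_h-|\psi'|^2\big)e^{2\psi}\phi_h^2=0 .
\]
So $\int_{\theta_1}^\infty e^{2\psi}\phi_h^2\le C$. Since $\int_0^hk_h=\sqrt{(1-\delta)A}\,B_ph^{1+p/2}$, and the integrals of $k_h$ over $[0,\theta_1]$ and $[h-1,h]$ are bounded, we obtain
\begin{equation}\label{eq:agmon}
\int_{h-1}^\infty\theta\phi_h^2\,d\theta\le C\exp\Big(-2(1-\delta)\sqrt A\,B_ph^{1+p/2}\Big).
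\end{equation}

\step{Step 2: Summing over heights} Given a path, let $h$ be the least integer $h\ge h_1$ such that $\int_0^t\theta_s\1_{\{\theta_s\ge h\}}ds\le1$, and take $\mu=\mu_h$ in~\eqref{eq:FK}. Then
\[
\int_0^t(1-m(\theta_s))\,ds+\mu_h^2S_t\le\nu_h+\int_0^tV_h(\theta_s)\,ds .
\]
The Feynman-Kac semigroup $P^h_s$ of $V_h$ is symmetric, and $P^h_s\1_{J_*}\le Ce^{\Lambda_hs}\phi_h$. By~\eqref{eq:exponent}, the paths with $h=h_1$ contribute at most $Ce^{-ct}$ to $\int_{J_*}n\,d\theta$.

If $h>h_1$, then $\int_0^t\theta_s\1_{\{\theta_s\ge h-1\}}ds>1$, and we may insert this integral in the expectation. By the Markov property, the paths of height $h$ contribute at most
\[
Ce^{-\mu_h(x_t-C_0)}\int_0^t\!\int_{h-1}^\infty\theta\,(P^h_s\1_{J_*})(P^h_{t-s}\1_{J_*})\,d\theta\,ds
\le Ct\,e^{\Lambda_ht-\mu_h(x_t-C_0)}\int_{h-1}^\infty\theta\phi_h^2\,d\theta .
\]
By~\eqref{eq:exponent}, \eqref{eq:agmon} and the definition~\eqref{eq:I} of $\cI$, this is bounded by
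\[
Ct\exp\Big(\kappa(K-\eps)t^\beta-(1-\delta)^2\kappa Kt^\beta-ch\Big),
\]
where $c>0$ depends on $\delta$. We choose $\delta$ so that $(1-\delta)^2K>K-\eps$. The sum over $h$ then tends to zero as $t\to\infty$.
\end{proof}

\subsection{The lower bound}

Fix $\beta'\in(1/2,\beta)$, and let $J=[\ut,\ut+1]$.

\begin{proposition}\label{prop:lowerpoly}
There is $C>0$ such that, as $t\to\infty$,
\[
\int_{|x-x_t|\le Ct^{\beta'}}\int_Jn(t,x,\theta)\,d\theta\,dx\ge\exp\big(-\kappa\eps t^\beta-o(t^\beta)\big).
\]
\end{proposition}

\begin{proof}
After a time shift, which does not affect the upper bounds already proved, we may assume that $n_0\ge c$ on the box $[0,1]\times[\ut+2,\ut+3]$. Let $(\xi_0,\theta_0)$ be uniform on this box, and put
\[
\xi_s=\xi_0+2\kappa S_s+\mathsf B_{2S_s}.
\]
The operator $\theta\partial_x^2+\partial_\theta^2$ is symmetric, so the Feynman-Kac formula can be read forward in time. We apply the Cameron-Martin formula to $\mathsf B$, conditionally on $(\theta_s)$. For any Borel set $\Omega$, this gives
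\begin{equation}\label{eq:forward}
\iint_\Omega n(t,\cdot,\cdot)\ge c\,\E\Big[\1_\Omega(\xi_t,\theta_t)\exp\Big(-\kappa\xi_t+\int_0^tV(\theta_s)\,ds-\int_0^t\rho(s,\xi_s)\,ds\Big)\Big].
\end{equation}
We restrict this expectation to an event built in the next two steps.

\step{Step 1: The excursion} Let $a=(x_t-c_0t)/(2\kappa)$, so that $a\sim a_*t$. The minimizer $h$ in~\eqref{eq:I} satisfies $(1-p)\sqrt A\,a=(2+p)B_ph^{2-p/2}$. Let $\vartheta:[0,\ell]\to[0,h]$ rise from $0$ to $h$ and then return to $0$, according to
\[
\dot\vartheta^2=4A\big(\vartheta^p-h^{p-1}\vartheta\big).
\]
Its duration is $\ell=Ch^{1-p/2}=O(\sqrt t)$. An integration by parts shows that $\int_0^1s(s^p-s)^{-1/2}ds=\frac{2+p}{1-p}B_p$. It follows that
\[
\int_0^\ell\vartheta\,ds=a,\qquad
\int_0^\ell\Big(\frac{\dot\vartheta^2}4+A\vartheta^p\Big)ds=\int_0^\ell\Big(\frac{\dot\vartheta^2}2+Ah^{p-1}\vartheta\Big)ds=\cI(a).
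\]

We require that $|\theta_s-\theta_0-\vartheta(s)|\le1$ on $[0,\ell]$. This tube does not meet the boundary. By the Cameron-Martin formula, Jensen's inequality and the symmetry of the centered tube, its probability is at least $\exp(-\frac14\int\dot\vartheta^2-C\ell)$. Inside the tube,
\[
\int_0^\ell V(\theta_s)\,ds\ge-A\int_0^\ell\vartheta^p\,ds-o(t^\beta)\qquad\text{and}\qquad S_\ell=a+O(\sqrt t).
\]
Hence this stage contributes a factor at least $\exp(-\kappa Kt^\beta-o(t^\beta))$.

We also require that $\theta_s\le\ut+5$ on $[\ell,\ell+1]$. Conditionally on the past, the law of $\theta_{\ell+1}$ on this event has a density bounded below on $J$.

\step{Step 2: The return to typical behavior} On the remaining interval, of length $t'=t-\ell-1$, we use the ground state transform by $Q_\kappa$. It produces the factor $e^{\kappa c^*t'}$, times a ratio of values of $Q_\kappa$ at the two endpoints. It replaces $(\theta_s)$ by a diffusion $(\widetilde\theta_s)$ that is reversible for $\pi=Q_\kappa^2\,d\theta$ and has a spectral gap. So this stage contributes at least $ce^{\kappa c^*t'}$ times the stationary probability of the event
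\begin{equation}\label{eq:event}
\widetilde\theta_0\in J,\qquad \widetilde\theta_{t'}\in J,\qquad \sup_{s\le t'}\Big|\int_0^s(\widetilde\theta_{s'}-\bar\theta)\,ds'\Big|\le t^{\beta'} .
\end{equation}

We recall the Kipnis-Varadhan inequality (\cite{KV}; see~\cite[Chapter~2]{KLO}). For a stationary reversible Markov process with a spectral gap, and $f\in L^2(\pi)$ of mean zero,
\[
\E\sup_{s\le t}\Big|\int_0^sf(\widetilde\theta_{s'})\,ds'\Big|^2\le Ct\,\|f\|_{L^2(\pi)}^2 .
\]
Since $\beta'>1/2$, the probability of~\eqref{eq:event} therefore tends to $\pi(J)^2>0$. On this event, $2S_t\le C_2t$ for some constant $C_2$. Finally, we require that $\sup_{s\le C_2t}|\mathsf B_s|\le t^{\beta'}$. This event is independent of the others, and its probability tends to one.

\step{Step 3: The competition is negligible} On the event just built,
\[
\xi_s=x_t-c_0(t-s)+O(t^{\beta'})\qquad\text{for }\ell+1\le s\le t .
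\]
Equivalently, $\xi_s-c^*s=(c^*-c_0)(t-s)-(K-\eps)t^\beta+O(t^{\beta'})$. Fix $C_3$ large, and split $[0,t]$ into three intervals.
\begin{itemize}
\item On $[0,\ell+1]$, we only use that $\rho$ is bounded.
\item On $[\ell+1,t-C_3t^\beta]$, we have $\xi_s-c^*s\ge t^\beta$. So $\rho(s,\xi_s)\le Ce^{-\kappa t^\beta}$, by Lemma~\ref{lem:tails} with $\lambda=\kappa$.
\item On $[t-C_3t^\beta,t]$, we have $\xi_s\ge c^*s-(K-\eps/2)s^\beta$. So $\rho(s,\xi_s)=o(1)$, by Proposition~\ref{prop:upperpoly} with $\eps/2$ in place of $\eps$.
\end{itemize}
Altogether, $\int_0^t\rho(s,\xi_s)\,ds=o(t^\beta)$. With $\Omega=\{|x-x_t|\le Ct^{\beta'}\}\times J$, the right hand side of~\eqref{eq:forward} is thus at least
\[
\exp\big(-\kappa x_t+\kappa c^*t-\kappa Kt^\beta-o(t^\beta)\big)=\exp\big(-\kappa\eps t^\beta-o(t^\beta)\big).\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:poly}}]
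The limit ahead of the front is Proposition~\ref{prop:upperpoly}. By Proposition~\ref{prop:lowerpoly}, for every large $s$ there is a point $(x,\theta)$, with $|x-x_s|\le Cs^{\beta'}$ and $\theta\in J$, at which $n(s,x,\theta)\ge e^{-2\kappa\eps s^\beta}$. Lemma~\ref{lem:hair} then gives
\[
\rho\big(s+C_4\eps s^\beta,\,x_s\big)\ge\underline\rho\qquad\text{for all large }s,
\]
where $C_4$ does not depend on $\eps$.

Let $x$ be large, with $x\le c^*t-(K+2c^*C_4\eps)t^\beta$. We can write $x=x_s$ with $s\le t$. Since $\dot x_s\le c^*$, we have $t-s\ge2C_4\eps t^\beta$. The time elapsed between $s+C_4\eps s^\beta$ and $t$ is therefore at least $C_4\eps t^\beta$. By Theorem~\ref{thm:relax}, $\|n(t,x,\cdot)-Q\|\to0$ uniformly for such $x$. Bounded values of $x$ are treated as in Section~\ref{sec:log}. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Tail bounds and the hair-trigger estimate}\label{sec:apriori}

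We view~\eqref{eq:main} and~\eqref{eq:general} as linear equations with the potential $1-m-\rho$, which is bounded above. The comparison principle then holds on unbounded domains, between a sub-solution bounded above and a super-solution bounded below. To see this, add to the latter a small multiple of $e^{Ct}(1+|x|^2+(\theta-\ut)^{k+2})$.

When $\rho$ is bounded, the parabolic Harnack inequality applies after an even reflection across $\theta=\ut$. For every $R$, it gives $c_R\in(0,1)$ such that, for $t\ge1$ (or for all $t$, if $n$ is entire),
\begin{equation}\label{eq:harnack}
n(t+1,x',\theta')\ge c_R\,n(t,x,\theta)\qquad\text{if }|x-x'|\le R\text{ and }\theta,\theta'\le\ut+R .
\end{equation}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:tails}}]
(i) For $\theta_1$ large, $e^{-\theta}$ and $Q_\lambda$ are stationary super-solutions of the linearized equation on $\{\theta>\theta_1\}$. Indeed, $2-m\le0$ and $\Lambda(\lambda)-\lambda^2\theta\le0$ there. We may also assume that $n_0$ vanishes in this region. Since $n$ is bounded, the first two estimates follow by comparison. The third follows from~\eqref{eq:n0}, because $e^{\Lambda(\lambda)t-\lambda x}Q_\lambda$ solves the linearized equation.

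(ii) We have $(Qe^\theta)''+(1-m)Qe^\theta=(\gamma+1+2Q'/Q)Qe^\theta$. By~\eqref{eq:decay}, we can choose $\theta_1$ so that this is negative, and $m\ge2$, for $\theta\ge\theta_1$. Comparing on $\{t>t_0,\ \theta>\theta_1\}$, we get
\[
n\le CQe^\theta+\|n\|_\infty e^{-(t-t_0)},
\]
with $C$ independent of $t_0$. Letting $t_0\to-\infty$ gives $n\le CQe^\theta$.

If $\inf\rho>0$, this upper bound and~\eqref{eq:harnack} show that $\inf n(\cdot,\cdot,\ut)>0$. Let $M=1+\sup\rho$. Then $n$ is a super-solution of
\[
u_t=d\,\Delta_xu+u_{\theta\theta}-(m+M)u .
\]
We know that $Q'\le0$; this is the first observation in the proof of Lemma~\ref{lem:weight}, and it only uses~\eqref{eq:Q}. Hence $Qe^{-l(\theta-\ut)}$ is a sub-solution when $l^2\ge M+1$. Comparing on $\{t>t_0\}$, with Dirichlet data at $\theta=\ut$, gives
\[
n\ge c\,\big(Qe^{-l(\theta-\ut)}-Q(\ut)e^{-(t-t_0)}\big).
\]
We conclude by letting $t_0\to-\infty$.
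\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:hair}}]
The argument follows~\cite[Lemma~8 and Section~2.2]{BCHK}, keeping track of the time needed. Consider $\theta\partial_x^2+\partial_\theta^2+1-m$ on $(-R,R)\times(\ut,\ut+R)$, with the Neumann condition at $\theta=\ut$ and the Dirichlet condition on the other sides. By the Rayleigh quotient, we can fix $R\ge1$ so that its principal eigenvalue is at least $3\gamma/4$. Let $\varphi$ be the principal eigenfunction, with $\max\varphi=1$.

We first claim that there is $C_1$ such that
\begin{equation}\label{eq:local}
\rho(t,x)\le\frac\gamma4+C_1n(t,x,\theta)\qquad\text{for }t\ge1,\ x\in\R,\ \theta\le\ut+R .
\end{equation}
Otherwise, there is a sequence along which $n(t_i,x_i,\theta_i)\to0$ while $\rho(t_i,x_i)>\gamma/4$. A limit of the translates $n(t_i+\cdot,x_i+\cdot,\cdot)$ then vanishes at some point at time $0$. By the strong maximum principle, it vanishes identically at that time. By dominated convergence, $\rho(t_i,x_i)\to0$ along a subsequence, which is a contradiction.

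Now let $x\in\R$ and $i=\lceil|x-x_0|\rceil+1$. Applying~\eqref{eq:harnack} $i$ times, we get $n(t_0+i,\cdot,\cdot)\ge c_R^i\delta$ on $[x-R,x+R]\times[\ut,\ut+R]$. By~\eqref{eq:local}, $n$ is a super-solution on this box of the local equation
\[
u_t=\theta u_{xx}+u_{\theta\theta}+u\Big(1-m-\frac\gamma4-C_1u\Big).
\]
The function
\[
\min\Big(\frac\gamma{4C_1},\ c_R^i\,\delta\,e^{\gamma(t-t_0-i)/4}\Big)\,\varphi(\cdot-x,\theta)
\]
is a sub-solution of the same equation, so it stays below $n$ for $t\ge t_0+i$. The minimum equals $\gamma/(4C_1)$ as soon as $t\ge t_0+C(i+|\log\delta|)$. The lemma follows, with $\underline\rho=\frac\gamma{4C_1}\int\varphi(0,\theta)\,d\theta$.
\end{proof}

\end{document}
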